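\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dv}{div}

\title[Blow up for the supercritical ZK equation]{Finite time blow up for the supercritical Zakharov--Kuznetsov equation in periodic waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the focusing generalized Zakharov--Kuznetsov equation $u_t+\pa_x(\Delta u+|u|^{p-1}u)=0$ in a waveguide $\T\times\Omega$ which is periodic in the direction of propagation. For $H^1$ data with zero mean in $x$ and mass--energy below that of the ground state, we prove a sharp dichotomy. If the gradient is below that of the ground state, the solution is global and bounded. If it is above, the $H^1$ norm blows up in finite time. In particular, all such nonzero data with nonpositive energy blow up. This holds for every finite energy solution in dimension two when $p>5$, and for every axisymmetric finite energy solution of the three dimensional cubic equation. A version without symmetry holds in dimension three for $3<p<5$. The proof rests on a virial identity in the transverse variables and does not require the solution to be near a solitary wave.
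\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
Let $\T=\R/L\mathbb Z$ and $\Omega\subset\R^m$ with $m\in\{1,2\}$. Set $\Sigma=\T\times\Omega$ and $d=m+1$. This paper is about the generalized Zakharov--Kuznetsov equation
\begin{equation}\label{zk}
{\rm (gZK)}\quad\left\{\begin{array}{ll}
u_t+\pa_x(\Delta u+f(u))=0, & (t,x,y)\in[0,T)\times\T\times\Omega,\\
u=0 \ \text{ on }\pa\Sigma,\quad u(0)=u_0. &
\end{array}\right.
\end{equation}
Here $u$ is real valued and $\Delta=\pa_x^2+\Delta_y$. The nonlinearity is $f(u)=|u|^{p-1}u$, or $f(u)=u^p$ when $p$ is an integer. Equations of this type describe ion acoustic waves travelling along a magnetic field \cite{ZK}, and the cubic one is known as the modified ZK equation. We refer to \cite{ST} for boundary value problems and to \cite{LPRT} for the periodic problem.

Let $F(u)=uf(u)/(p+1)$. Smooth solutions conserve the mass, the energy and the mean in $x$:
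$$M(u)=\int_\Sigma u^2,\qquad E(u)=\frac12\int_\Sigma|\nabla u|^2-\int_\Sigma F(u),\qquad \overline u(y)=\frac1L\int_\T u(x,y)\,dx .$$
We work in one of three cases.
\begin{itemize}
\item[(A)] $d=2$, $p>5$, and $\Omega=(-R,R)$.
\item[(B)] $d=3$, $3<p<5$, and $\Omega\subset\{|y|<R\}$ is a smooth domain which is star-shaped: $y\cdot\nu\ge0$ on $\pa\Omega$, where $\nu$ is the outer normal.
\item[(C)] $d=3$, $p=3$, and $\Omega$ is $\R^2$ or a disc centered at $0$. In this case all data and solutions are assumed radial in $y$.
\end{itemize}
Each case is mass supercritical and energy subcritical.

Let $Q$ be the positive radial $H^1$ solution of $\Delta Q-Q+Q^p=0$ in $\R^d$, see \cite{W,Kw}. Its mass, energy and norms are always computed on $\R^d$. With
$$\sigma=\frac{2(p+1)-d(p-1)}{d(p-1)-4}>0,$$
the products $M(u)^\sigma E(u)$ and $M(u)^\sigma\|\nabla u\|_{L^2}^2$ are invariant under the scaling of the equation.

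\subsection{Blow up for equations of KdV type}
For the supercritical Schr\"odinger equation, Glassey's identity \cite{G} shows that data with finite variance and negative energy blow up in finite time. The argument was extended to star-shaped domains by Kavian \cite{Ka} and to radial data by Ogawa and Tsutsumi \cite{OT}. Holmer and Roudenko \cite{HR} combined it with the sharp Gagliardo--Nirenberg inequality to obtain a dichotomy below the ground state.

For the generalized KdV equation no such argument is known. Blow up was proved by an analysis near the soliton, for the critical power by Merle \cite{Me} and Martel and Merle \cite{MM}, and for slightly supercritical powers by Koch \cite{Ko} and Lan \cite{La}. The work on (gZK) has followed the same path. For the critical equation on $\R^2$, blow up near the soliton was obtained in finite or infinite time in \cite{FHRY}, and in finite time in \cite{CLY,BGMY}.

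For supercritical powers on $\R^2$, Farah, Linares and Pastor \cite{FLP} proved the global existence half of the dichotomy. The soliton is unstable \cite{FHR}, and computations on periodic domains indicate finite time blow up \cite{KRS}. This raises the question of the other half: {\it do conditions on the conserved quantities and on the initial gradient force a solution of (gZK) to blow up in finite time?} We answer it in cases (A), (B) and (C). To our knowledge, the existence of a blow up solution was open in each of these geometries.

\subsection{Statement of the results}
Let $\HH^s$ be the scale of spaces defined by the powers $(1-\Delta)^{s/2}$, where $\Delta$ is the Dirichlet Laplacian on $\Sigma$. Thus $\HH^1=H^1_0$ and $\HH^2=H^2\cap H^1_0$. We write $M_0=M(u_0)$ and $E_0=E(u_0)$.

\begin{definition}
A {\it finite energy solution} on $[0,T)$ is a weakly continuous map $u:[0,T)\to H^1_0(\Sigma)$ with $u(0)=u_0$, which solves \eqref{zk} in $\mathcal D'((0,T),\HH^{-2})$ and satisfies
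$$M(u(t))=M_0,\qquad E(u(t))\le E_0\qquad\text{for all } t\in[0,T).$$
It is {\it maximal} if it cannot be extended to a finite energy solution on a longer interval.
\end{definition}

We mainly consider data in
$$\X=\{u\in H^1_0(\Sigma):\ \overline u=0\}.$$
Maximal solutions exist for all $u_0\in\X$ by Proposition \ref{local}. We neither use nor claim their uniqueness. Our assumption on the conserved quantities is
\begin{equation}\label{below}
M_0^\sigma E_0<M(Q)^\sigma E(Q),
\end{equation}
and we set
\begin{equation}\label{eta}
\eta=1-\frac{M_0^\sigma\max(E_0,0)}{M(Q)^\sigma E(Q)}\in(0,1].
\end{equation}
In cases (A) and (B), we also set
$$p_*=1+\frac4m,\qquad T_*=\frac{(p-1)RL^2}{4\pi(p-p_*)\eta}.$$

\begin{theorem}[Dichotomy below the ground state]\label{th1}
Assume {\rm (A)} or {\rm (C)}. Let $u_0\in\X$ satisfy \eqref{below}, and let $u$ be any maximal finite energy solution with data $u_0$, defined on $[0,T)$.

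\noindent{\rm (i) Global existence.} If
\begin{equation}\label{small}
M_0^\sigma\|\nabla u_0\|_{L^2}^2<M(Q)^\sigma\|\nabla Q\|_{L^2}^2,
\end{equation}
then $T=+\infty$ and $u$ is bounded in $H^1$.

\noindent{\rm (ii) Finite time blow up.} If
\begin{equation}\label{large}
M_0^\sigma\|\nabla u_0\|_{L^2}^2>M(Q)^\sigma\|\nabla Q\|_{L^2}^2,
\end{equation}
then $T<+\infty$ and $\|\nabla u(t)\|_{L^2}\to+\infty$ as $t\to T$. This applies in particular to every nonzero $u_0\in\X$ with $E_0\le0$.

\noindent{\rm (iii) Bounds on the time and the rate.} In case {\rm (A)}, under \eqref{large},
\begin{equation}\label{rate}
T\le T_*\qquad\text{and}\qquad\int_0^t\|\nabla u(s)\|_{L^2}^2\,ds\le\frac{C(u_0)}{T-t}\quad\text{for }0\le t<T.
\end{equation}
\end{theorem}

\noindent{\bf Comments on Theorem \ref{th1}}

\medskip
\noindent{\it 1. Sharpness.} The threshold separating \eqref{small} from \eqref{large} is approached from both sides by admissible data. For $\alpha\neq1$ close to $1$, the function $\alpha Q$ satisfies \eqref{below}, together with \eqref{small} if $\alpha<1$ and \eqref{large} if $\alpha>1$. Concentrate it by scaling, cut it off, and subtract its mean in $x$. The resulting element of $\X$ has scale invariant products arbitrarily close to those of $\alpha Q$. Since the conditions in (ii) are open in $\X$, the blow up is stable.

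\medskip
\noindent{\it 2. Time and rate.} For $E_0\le0$ we have $\eta=1$, so the bound $T_*$ does not depend on the data. The second estimate in \eqref{rate} implies
$$\liminf_{t\to T}\,(T-t)\|\nabla u(t)\|_{L^2}<+\infty.$$
We do not claim that this rate is optimal.

\medskip
\noindent{\it 3. Domains without boundary.} Case (C) includes $\T\times\R^2$, with no decay assumption beyond $H^1$. The theorem also applies to the two dimensional torus when $p\ge7$ is an odd integer. Indeed, a classical periodic solution which is odd in $y$ restricts to a finite energy solution on a half period. If it is nonzero, with zero mean in $x$ and nonpositive energy, it therefore cannot be global.

\medskip
\noindent{\it 4. Cases not covered.} Periodicity in $x$ is used to bound $\pa_x^{-1}u$ by the mass. The proof does not give blow up on $\R\times\Omega$ or on $\R^d$. It also leaves out the supercritical powers $p<1+4/m$, and the power $p=1+4/m$ outside case (C).

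\medskip
In dimension three, the symmetry can be dropped as soon as $p>3$.

\begin{theorem}[Three dimensional waveguides without symmetry]\label{th2}
Assume {\rm (B)} and let $u_0\in\X$ satisfy \eqref{below}.

\noindent{\rm (i)} Under \eqref{small}, every maximal finite energy solution is global and bounded in $H^1$.

\noindent{\rm (ii)} Under \eqref{large}, there is a maximal finite energy solution which satisfies \eqref{rate} and $\|\nabla u(t)\|_{L^2}\to+\infty$ as $t\to T$. Moreover, \eqref{rate} holds for every finite energy solution on an interval $[0,T)$ such that $f(u)\in L^2_{\rm loc}([0,T),L^2)$, and in particular for classical solutions.
\end{theorem}

Some restriction on the mean is necessary, because functions of $y$ alone are stationary solutions and can have arbitrarily negative energy. However, the mean need not vanish.

\begin{theorem}[Data with nonzero mean]\label{th3}
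Assume {\rm (A)} and $f(u)=|u|^{p-1}u$. There is $C_p>0$, depending only on $p$, with the following property. If $u_0\in H^1_0(\Sigma)$ satisfies $\overline u_0\in W^{1,p+1}(\Omega)$ and
\begin{equation}\label{meancond}
E_0<-C_p\int_\Sigma\left|y\,\pa_y\overline u_0+\tfrac12\overline u_0\right|^{p+1},
\end{equation}
then every maximal finite energy solution with data $u_0$ blows up in $H^1$ in finite time.
\end{theorem}

Condition \eqref{meancond} defines a nonempty open subset of $H^2\cap H^1_0(\Sigma)$.

\medskip
\noindent{\bf Notation.} Integrals without a domain are over $\Sigma$, and $(\cdot,\cdot)$ is the scalar product of $L^2(\Sigma)$. We set
$$K_x(u)=\int u_x^2,\quad K_y(u)=\int|\nabla_yu|^2,\quad G(u)=\int F(u),\quad\theta=\frac{p-1}4,\quad k=\frac{2\pi}L.$$
Then $m\theta>1$ in cases (A) and (B), and $m\theta=1$ in case (C). If $\overline v=0$, we denote by $\pa_x^{-1}v$ the periodic primitive of $v$ with zero mean. We often use the Poincar\'e inequalities
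\begin{equation}\label{poinc}
\|\pa_x^{-1}v\|_{L^2}\le k^{-1}\|v\|_{L^2},\qquad\|v\|_{L^2}\le k^{-1}\|v_x\|_{L^2}.
\end{equation}

\subsection{Strategy of the proof}
\mbox{}

\medskip
\noindent\emph{(i). Formal identities.} Let $\overline u=0$ and $n=\pa_x^{-1}u$. Each Fourier mode of $u$ in $x$ solves a Schr\"odinger equation in $y$, and the density of transverse momentum is $n\nabla_yu$. Its first moment $\V=\int n\,y\cdot\nabla_yu$ generates dilations in $y$, and satisfies
\begin{equation}\label{formal}
\frac{d\V}{dt}\le2K_y-4m\theta G\le4E_0-2K_x-4(m\theta-1)G.
\end{equation}
The boundary term has been dropped because it has a favorable sign, as in \cite{Ka}.

Virial identities in part of the variables go back to Turitsyn and Falkovich \cite{TF} and Saut \cite{S} for KP-I, and to Martel \cite{Ma} for the Schr\"odinger equation. In those works the virial functional is the derivative of a nonnegative variance. For (gZK) one finds instead
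\begin{equation}\label{formal2}
\frac d{dt}\int\frac{|y|^2}2n^2=2\V-\int|y|^2nf(u).
\end{equation}
The last term has no sign, so Glassey's convexity argument does not apply.

\medskip
\noindent\emph{(ii). Trapping (section 2).} A function with zero mean vanishes somewhere on each circle $\T\times\{y\}$. By rearrangement, it therefore obeys the anisotropic Gagliardo--Nirenberg inequality with the sharp constant of $\R^d$. This makes the right hand side of \eqref{formal} negative up to the ground state level. The argument is an anisotropic version of the one in \cite{HR}. A partial virial functional is also used variationally in \cite{Lu}, for Schr\"odinger waveguides.

\medskip
\noindent\emph{(iii). The virial inequality in the energy space (section 3).} Mollification in time turns the equation for $n$ into an elliptic equation with an $L^2$ source. This justifies \eqref{formal} for weak solutions, without any well-posedness theory.

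\medskip
\noindent\emph{(iv). The case $m\theta>1$ (section 4).} Here the dissipation in \eqref{formal} controls $\|\nabla u\|_{L^2}^2$, whereas $|\V|\lesssim\|\nabla u\|_{L^2}$. We obtain a Riccati inequality and do not need \eqref{formal2}. This way of closing a virial estimate appears in \cite{BHL} for fractional Schr\"odinger equations.

\medskip
\noindent\emph{(v). The modified equation (section 5).} When $m\theta=1$, the dissipation controls only $K_x$. We flatten the weight, as in \cite{OT}, which adds control of $\nabla_yu$ away from the axis. The main point is that the last term in \eqref{formal2} is then bounded by the {\it power $3/4$} of the dissipation. It follows that the successive doubling times of $-\V$ are summable.

\section{Finite energy solutions and variational trapping}

\subsection{Two inequalities for functions with zero mean}
The Pohozaev identities and the radial symmetry of $Q$ give
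$$K_x(Q)=2\theta G(Q),\qquad K_y(Q)=2m\theta G(Q),\qquad E(Q)=(d\theta-1)G(Q).$$
For $u\in\X\setminus\{0\}$, let $\mu=(M(u)/M(Q))^\sigma$ and define
\begin{equation}\label{abg}
a=\mu\frac{K_x(u)}{K_x(Q)},\qquad b=\mu\frac{K_y(u)}{K_y(Q)},\qquad g=\mu\frac{G(u)}{G(Q)}.
\end{equation}

\begin{lemma}[Sharp anisotropic inequality]\label{gn}
For $u\in\X\setminus\{0\}$,
\begin{equation}\label{GN}
g\le a^\theta b^{m\theta}\le\left(\frac{a+mb}d\right)^{d\theta}.
\end{equation}
\end{lemma}

\begin{proof}
The second bound is the arithmetic--geometric mean inequality. We prove the first one.

\medskip
{\bf step 1} The inequality on $\R^d$.

Let $\beta=1+2\theta-d\theta$, so that $\sigma=\beta/(d\theta-1)$. For $w\in H^1(\R^d)\setminus\{0\}$, put
$$a_0=\frac{K_x(w)}{K_x(Q)},\qquad b_0=\frac{K_y(w)}{K_y(Q)},\qquad g_0=\frac{\|w\|_{L^{p+1}}^{p+1}}{\|Q\|_{L^{p+1}}^{p+1}},\qquad \rho=\frac{M(w)}{M(Q)}.$$
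Weinstein's sharp inequality \cite{W} reads $g_0\le\rho^\beta((a_0+mb_0)/d)^{d\theta}$. Apply it to $w(\lambda x,y)$ with $\lambda^2=b_0/a_0$. This gives
\begin{equation}\label{GNR}
g_0\le\rho^\beta b_0^{d\theta}\lambda^{1-\beta-d\theta}=\rho^\beta a_0^\theta b_0^{m\theta}.
\end{equation}

{\bf step 2} Rearrangement.

Extend $u$ by zero to $\T\times\R^m$. For almost every $y$, the function $u(\cdot,y)$ is in $H^1(\T)$ and has zero mean, so it vanishes at some point. Cut the circle at that point and extend by zero. We obtain a function in $H^1(\R)$. Let $w(\cdot,y)$ be the symmetric decreasing rearrangement of its modulus. It depends only on the distribution function of $|u(\cdot,y)|$, and not on the cut.

The functions $w$ and $u$ have the same Lebesgue norms. The one dimensional P\'olya--Szeg\H o inequality gives $K_x(w)\le K_x(u)$. Rearrangement is also nonexpansive in $L^2$ (see \cite{LL} for both facts). Hence
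$$\|w(\cdot,y+z)-w(\cdot,y)\|_{L^2(\R)}\le\|u(\cdot,y+z)-u(\cdot,y)\|_{L^2(\T)}.$$
Taking difference quotients in each direction $y_i$, we find $w\in H^1(\R^d)$ and $K_y(w)\le K_y(u)$. Now multiply \eqref{GNR} by $\mu=\rho^\sigma$ and use $\sigma+\beta=\sigma d\theta$. This yields \eqref{GN}.
\end{proof}

In case (C), we write $r=|y|$ and define, for $\e>0$,
\begin{equation}\label{omega}
\omega(r)=1-e^{-\e r^2},\qquad B(u)=\int\omega\,u_r^2,\qquad S(x)=\sup_{r>0}\omega(r)u^2(x,r).
\end{equation}

\begin{lemma}[Axisymmetric estimates]\label{axi}
In case {\rm (C)}, every $u\in\X$ satisfies
\begin{equation}\label{sup}
\int_\T S\,dx\le\e M+\sqrt{\e MB},\qquad\int_\Omega\sup_xu^2\,dy\le\sqrt{MK_x}.
\end{equation}
Consequently,
\begin{equation}\label{lady}
\int\omega u^4\le\left(\e M+\sqrt{\e MB}\right)\sqrt{MK_x}.
\end{equation}
\end{lemma}

\begin{proof}
Extend $u$ by zero outside $\Sigma$. Since $0\le\omega'\le2\e r$ and $\omega\le\e r^2$,
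$$S(x)\le\int_0^\infty|\pa_r(\omega u^2)|\,dr\le2\int_0^\infty\left(\e u^2+\sqrt\e\,|u|\sqrt\omega\,|u_r|\right)r\,dr.$$
We integrate in $x$, recall that $dy=2\pi r\,dr$, and use Cauchy--Schwarz. This gives the first bound.

Since $u(\cdot,y)$ vanishes somewhere on $\T$,
$$\sup_xu^2\le\frac12\int_\T|\pa_x(u^2)|\,dx=\int_\T|uu_x|\,dx,$$
which gives the second one. Finally $\omega u^4\le S(x)\sup_xu^2$, and \eqref{lady} follows.
\end{proof}

On a bounded subset of $\X$, \eqref{lady} shows that $\int_{r>\e^{-1/2}}u^4=O(\sqrt\e)$ as $\e\to0$. Together with Rellich's theorem, this proves that the embedding $\X\subset L^{p+1}$ is compact in all three cases, including $\Omega=\R^2$.

\subsection{Local theory}
The next statement is of a classical type, see \cite[Chapter 3]{C} for the Schr\"odinger equation. It is proved in Appendix \ref{app}. We allow a more general nonlinearity $\tilde f$, for use in case (B). The energy is then defined with the primitive $\tilde F$ of $\tilde f$ that vanishes at $0$.

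\begin{proposition}[Existence and blow up alternative]\label{local}
Let $\tilde f$ be locally Lipschitz with $|\tilde f(s)|\le|s|^p$. Consider \eqref{zk} with $\tilde f$ in place of $f$ and data in $H^1_0(\Sigma)$. In case {\rm (C)}, assume that the data are in $\X$.

\noindent{\rm (i)} For every $K>0$ there are $\tau,K',\alpha>0$, independent of $\tilde f$, with the following property. If $\|u_0\|_{H^1}\le K$, there is a finite energy solution on $[0,\tau]$ whose norms in $L^\infty([0,\tau],H^1)$ and $C^\alpha([0,\tau],L^2\cap L^{p+1})$ are at most $K'$.

\noindent{\rm (ii)} Every finite energy solution is continuous in $L^2\cap L^{p+1}$, satisfies $\overline{u(t)}=\overline u_0$, and extends to a maximal one. If a maximal solution has $T<+\infty$, then $\|\nabla u(t)\|_{L^2}\to+\infty$ as $t\to T$.
\end{proposition}

\subsection{Trapping below the ground state}

\begin{lemma}[Invariant regions]\label{trap}
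Let $u_0\in\X\setminus\{0\}$ satisfy \eqref{below}, and let $u$ be a finite energy solution on $[0,T)$.

\noindent{\rm (i)} If \eqref{small} holds, then it holds with $u(t)$ in place of $u_0$ for all $t\in[0,T)$.

\noindent{\rm (ii)} If \eqref{large} holds, then at every $t\in[0,T)$,
\begin{gather}
K_y<2m\theta G,\label{Ky}\\
4E_0-2K_x-4(m\theta-1)G\le-\eta\big(2K_x+4(m\theta-1)G\big).\label{coer}
\end{gather}
{\rm (iii)} If $E_0\le0$, then \eqref{large} holds.
\end{lemma}

\begin{proof}
Let $a,b,g$ be the quantities \eqref{abg} for $u(t)$, and let $e=\mu E_0/G(Q)$. The energy inequality and \eqref{below} read
\begin{equation}\label{en}
\theta(a+mb)-g\le e<d\theta-1.
\end{equation}
Conditions \eqref{small} and \eqref{large} mean, respectively, $a+mb<d$ and $a+mb>d$ at $t=0$.

\medskip
{\bf step 1} The two regions.

If $g=1$, then $a+mb\ge d$ by \eqref{GN}, which contradicts \eqref{en}. Since $g$ is continuous in time, either $g<1$ on $[0,T)$ or $g>1$ on $[0,T)$. In the first case, \eqref{en} gives $a+mb<d$ at all times. In the second, \eqref{GN} gives $a+mb>d$ at all times. This proves (i), and shows that $g>1$ under \eqref{large}.

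If $e\le0$, then $z=(a+mb)/d>0$ satisfies $d\theta z\le g\le z^{d\theta}$. As $d\theta>1$, this forces $z>1$, which is (iii).

\medskip
{\bf step 2} Proof of (ii).

Let $q=m-1/\theta\ge0$. By convexity, $g^{-q}\ge1-q(g-1)$. Since $\theta q=m\theta-1$, we obtain
\begin{equation}\label{conv}
\theta g^{-q}+(m\theta-1)g\ge d\theta-1.
\end{equation}
By \eqref{GN}, $a\ge g^{1/\theta}b^{-m}$. Hence \eqref{en} gives $e\ge\Phi(b)$, where
$$\Phi(s)=\theta g^{1/\theta}s^{-m}+m\theta s-g .$$
For $s\ge g>1$ we have $g^{1/\theta}\le g^m\le s^{m+1}$, so $\Phi'(s)\ge0$. Moreover $\Phi(g)\ge d\theta-1>e$ by \eqref{conv}. Therefore $b<g$, which is \eqref{Ky}.

It follows that $a\ge g^{-q}$, and \eqref{conv} yields
$$\Psi:=\theta a+(m\theta-1)g\ge d\theta-1.$$
By \eqref{eta}, $e\le(1-\eta)(d\theta-1)\le(1-\eta)\Psi$. Multiplying $e-\Psi\le-\eta\Psi$ by $4G(Q)/\mu$ gives \eqref{coer}.
\end{proof}

Lemma \ref{trap}(i) and Proposition \ref{local}(ii) prove part (i) of Theorems \ref{th1} and \ref{th2}. The case $u_0=0$ is trivial by conservation of mass.

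\section{The transverse virial inequality}

Let $h:\overline\Omega\to\R^m$ be a smooth vector field, bounded together with its derivatives, such that $h\cdot\nu\ge0$ on $\pa\Omega$. The operator
$$\A=h\cdot\nabla_y+\tfrac12\dv h$$
commutes with $\pa_x$ and is skew-symmetric on $H^1_0$ for the $L^2$ product. For $v\in\X$ and $n=\pa_x^{-1}v$, define
\begin{equation}\label{defV}
\V(v)=(\A v,n)=\int n\,h\cdot\nabla_yv.
\end{equation}
The two expressions agree because $\int_\T vn\,dx=0$.

\begin{proposition}[Virial inequality]\label{virial}
Let $v:[0,T)\to\X$ be weakly continuous in $H^1$ and continuous in $L^2$. Assume that
$$v_t+\pa_x(\Delta v+N)=0\quad\text{in }\mathcal D'((0,T),\HH^{-2}),\qquad N\in L^2_{\rm loc}([0,T),L^2).$$
Then $\V(t)=\V(v(t))$ is continuous on $[0,T)$ and
\begin{equation}\label{vir}
\frac{d\V}{dt}\le2\int\nabla_yv\cdot(Dh)\nabla_yv-\frac12\int(\Delta_y\dv h)\,v^2-2(N,\A v).
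\end{equation}
\end{proposition}

Here and below, differential inequalities for $\V$ are meant after integration over an arbitrary interval $[t_1,t_2]\subset[0,T)$.

\begin{proof}
The function $\V$ is continuous because $\A v$ is weakly continuous and $n$ is strongly continuous in $L^2$. It is therefore enough to treat $0<t_1<t_2<T$.

\medskip
{\bf step 1} Regularization.

Applying $\pa_x^{-1}$ to the equation gives
\begin{equation}\label{eqn}
n_t=-(\Delta v+N-\overline N).
\end{equation}
Let $v^\delta,n^\delta,N^\delta$ be the convolutions in time with a standard mollifier. For small $\delta$, the functions $v^\delta$ and $n^\delta$ are smooth on $[t_1,t_2]$ with values in $H^1_0$, and \eqref{eqn} holds for $(v^\delta,n^\delta,N^\delta)$. Hence $\Delta v^\delta(t)\in L^2$. By elliptic regularity, $v^\delta(t)\in H^2\cap H^1_0$.

\medskip
{\bf step 2} Computation.

We omit the index $\delta$ in this step. By skew-symmetry,
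$$(\A v_t,n)=-(\pa_xn_t,\A n)=(n_t,\A v).$$
Since $\A v$ has zero mean in $x$, it is orthogonal to $\overline N$. Thus
$$\frac{d\V}{dt}=2(n_t,\A v)=-2(\Delta v,\A v)-2(N,\A v).$$
As $v_x\in H^1_0$, we have $(v_{xx},\A v)=-(v_x,\A v_x)=0$.

On $\pa\Sigma$ we have $\nabla_yv=(\pa_\nu v)\nu$. Integration by parts in $y$ then gives
\begin{align*}
-(\Delta_yv,h\cdot\nabla_yv)&=\int\nabla_yv\cdot(Dh)\nabla_yv-\frac12\int(\dv h)|\nabla_yv|^2-\frac12\int_{\pa\Sigma}(h\cdot\nu)(\pa_\nu v)^2,\\
-\frac12(\Delta_yv,(\dv h)v)&=\frac12\int(\dv h)|\nabla_yv|^2-\frac14\int(\Delta_y\dv h)v^2.
\end{align*}
Dropping the nonpositive boundary term, we obtain \eqref{vir} for the regularized functions.

\medskip
{\bf step 3} Passage to the limit.

As $\delta\to0$, we have $v^\delta\to v$ in $L^2((t_1,t_2),H^1)$ and $N^\delta\to N$ in $L^2((t_1,t_2),L^2)$. At each fixed time, $v^\delta\rightharpoonup v$ in $H^1$ and $n^\delta\to n$ in $L^2$. So every term of the integrated inequality converges.
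\end{proof}

To evaluate the last term of \eqref{vir}, let $u\in H^1_0$ with $\tilde f(u)\in L^2$. Then $\tilde F(u)\in W^{1,1}_0$, and
\begin{equation}\label{nl}
2(\tilde f(u),\A u)=\int(\dv h)\big(u\tilde f(u)-2\tilde F(u)\big).
\end{equation}
For $\tilde f=f$, the right hand side equals $4\theta\int(\dv h)F(u)$.

In cases (A) and (C), $H^1\subset L^{2p}$. Proposition \ref{virial} and \eqref{nl} then apply, with $N=f(u)$, to {\it every} finite energy solution with data in $\X$.

\section{Blow up for $p>1+4/m$}

In this section we assume (A) or (B), and we take $h(y)=y$.

\subsection{A Riccati inequality}

\begin{lemma}\label{ric}
Let $v:[0,T)\to\X$ be weakly continuous, with constant mass $M>0$. Assume that $\V(t)=\V(v(t))$ is continuous and that, for some $\kappa>0$,
$$\frac{d\V}{dt}\le-\kappa\|\nabla v\|_{L^2}^2.$$
Then $T\le RL^2/(2\pi\kappa)$, and $\int_0^t\|\nabla v\|_{L^2}^2\le C/(T-t)$ for $0\le t<T$, where $C$ depends only on $R,L,\kappa,M$ and $\V(0)$.
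\end{lemma}

\begin{proof}
Let $Z=-\V/(RM)$. By \eqref{defV} and \eqref{poinc},
$$|\V|\le Rk^{-1}\sqrt M\,\|\nabla v\|_{L^2},\qquad\|\nabla v\|_{L^2}^2\ge k^2M.$$
Hence $\|\nabla v\|_{L^2}^2\ge k^2M\max(1,Z^2)$. For $t_1<t_2$, this gives
$$Z(t_2)-Z(t_1)\ge\gamma\int_{t_1}^{t_2}(1+Z^2)\,dt,\qquad\gamma=\frac{\kappa k^2}{2R}.$$
So the lower right Dini derivative of the continuous function $\arctan Z$ is at least $\gamma$, and
$$\arctan Z(t_2)-\arctan Z(t_1)\ge\gamma(t_2-t_1).$$
It follows that $T\le\pi/\gamma=RL^2/(2\pi\kappa)$. Letting $t_2\to T$, we also get
$$Z(t)\le\cot(\gamma(T-t))\le\frac1{\gamma(T-t)}.$$
We conclude from $\kappa\int_0^t\|\nabla v\|_{L^2}^2\le RM(Z(t)-Z(0))$.
\end{proof}

\subsection{Proof of Theorem \ref{th1} in case (A)}\label{secA}
Let $u_0\in\X$ satisfy \eqref{below} and \eqref{large}. Let $u$ be a finite energy solution with $f(u)\in L^2_{\rm loc}([0,T),L^2)$. This last condition is automatic in case (A).

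By \eqref{vir} and \eqref{nl}, $d\V/dt\le2K_y-4m\theta G$. The energy inequality gives $K_y\le2E_0+2G-K_x$, and therefore
\begin{equation}\label{star}
\frac{d\V}{dt}\le4E_0-2K_x-4(m\theta-1)G.
\end{equation}
By Lemma \ref{trap}(ii), any finite energy solution with data $u_0$ that satisfies \eqref{star} also satisfies
$$\frac{d\V}{dt}\le-\eta\left(2K_x+\frac{2(m\theta-1)}{m\theta}K_y\right)\le-\kappa\|\nabla u\|_{L^2}^2,\qquad\kappa=\frac{2\eta(p-p_*)}{p-1}.$$
Lemma \ref{ric} now gives \eqref{rate}. If $u$ is maximal, its gradient blows up at $T$ by Proposition \ref{local}(ii). The assertion about $E_0\le0$ follows from Lemma \ref{trap}(iii). \qed

\subsection{Proof of Theorem \ref{th2}}
The argument of section \ref{secA} applies in case (B), and proves the statement about solutions with $f(u)\in L^2_{\rm loc}([0,T),L^2)$. By the same argument, it remains only to construct one maximal finite energy solution satisfying \eqref{star}.

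\medskip
{\bf step 1} Truncated equations.

For $j\ge1$, let $f_j(s)=f(s)$ if $|s|\le j$, and $f_j(s)=(j/|s|)^{p-1}f(s)$ otherwise. This function is Lipschitz and $|f_j(s)|\le|s|^p$. Let $F_j$ be its primitive and $E^{(j)}$ the corresponding energy.

Proposition \ref{local}(i) provides solutions $u_j$ with data $u_0$, with uniform bounds on a common interval $[0,\tau]$. Since $f_j$ grows linearly, $f_j(u_j)\in L^\infty((0,\tau),L^2)$. So \eqref{vir}, \eqref{nl} and the energy inequality give
\begin{equation}\label{starj}
\frac d{dt}\V(u_j)\le4E^{(j)}(u_0)-2K_x(u_j)+\int\big((4+2m)F_j(u_j)-m\,u_jf_j(u_j)\big).
\end{equation}

{\bf step 2} The limit $j\to+\infty$.

By the Arzel\`a--Ascoli theorem, a subsequence converges to some $u$ in $C([0,\tau],L^{p+1})$. It also converges in $C([0,\tau],L^2)$, and weakly in $H^1$ at each time.

Fix $t$. By dominated convergence, $f_j(u_j)\to f(u)$ in $L^{(p+1)/p}$ and $F_j(u_j)\to F(u)$ in $L^1$. These sequences are bounded uniformly in $t$, and $E^{(j)}(u_0)\to E_0$. Hence $u$ is a finite energy solution of \eqref{zk}.

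Moreover $\V(u_j(t))\to\V(u(t))$, and the last integral in \eqref{starj} converges to
$$(4+2m-m(p+1))G(u)=-4(m\theta-1)G(u).$$
Since $K_x$ is weakly lower semicontinuous, Fatou's lemma yields \eqref{star} on $[0,\tau]$.

\medskip
{\bf step 3} Continuation.

We repeat the construction from $u(\tau)$, and so on. The energy at each restart is at most $E_0$. The concatenation is thus a finite energy solution which satisfies \eqref{star}. By section \ref{secA}, its interval of definition is bounded. So the lengths of the successive time steps tend to zero. By Proposition \ref{local}(i), the $H^1$ norms at the restart times are unbounded, and the solution is maximal. \qed

\subsection{Proof of Theorem \ref{th3}}
Here $m=1$ and $G=\|u\|_{L^{p+1}}^{p+1}/(p+1)$. The function $v=u-\overline u_0$ takes values in $\X$ and solves $v_t+\pa_x(\Delta v+f(u))=0$. By orthogonality, $M(v)$ is constant and $K_y(v)\le K_y(u)$.

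Apply \eqref{vir} to $v$, write $\A v=\A u-\A\overline u_0$, and use \eqref{nl}. With the energy inequality, we find
\begin{align*}
\frac d{dt}\V(v)&\le2K_y(u)-(p-1)G(u)+2(f(u),\A\overline u_0)\\
&\le4E_0-(p-5)G(u)+2\|u\|_{L^{p+1}}^p\|\A\overline u_0\|_{L^{p+1}}.
\end{align*}
By Young's inequality, there is $C_p$ such that the last term is at most
$$\frac{p-5}2G(u)+4C_p\|\A\overline u_0\|_{L^{p+1}}^{p+1}.$$
Under \eqref{meancond}, it follows that
$$\frac d{dt}\V(v)\le-\frac{p-5}2G(u)\le-\frac{p-5}4\|\nabla v\|_{L^2}^2-\frac{p-5}2|E_0|.$$
In particular $\V(v)$ is not constant, so $M(v)>0$. Lemma \ref{ric} shows that $T<+\infty$, and Proposition \ref{local}(ii) ends the proof. \qed

\section{Blow up for the modified equation}

We finish the proof of Theorem \ref{th1} by treating case (C). Let $u_0\in\X$ satisfy \eqref{below} and \eqref{large}, and let $u$ be a maximal finite energy solution. By Proposition \ref{local}(ii) and Lemma \ref{trap}(iii), it is enough to show that $T<+\infty$.

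With $\omega$ and $B$ as in \eqref{omega}, we choose
$$\phi=\frac\omega{2\e},\qquad h=\nabla_y\phi=y\,e^{-\e r^2},$$
where $\e>0$ will be fixed in step 1. Then $h\cdot\nu\ge0$ on $\pa\Omega$. Using $se^{-s}\le1-e^{-s}$, we check that
\begin{equation}\label{weights}
\begin{gathered}
\phi''=(1-2\e r^2)e^{-\e r^2}\le1-\omega,\qquad|\Delta_y\dv h|\le C_0\e,\\
2-\dv h=2\omega+2\e r^2e^{-\e r^2}\le4\omega,
\end{gathered}
\end{equation}
where $C_0$ is an absolute constant.

\medskip
{\bf step 1} Dissipation of the localized virial functional.

We claim that, for $\e$ small enough,
\begin{equation}\label{diss}
\frac{d\V}{dt}\le-\D,\qquad\text{where}\quad\D=\eta K_x+B\ge\eta k^2M_0>0.
\end{equation}
Since $u$ is radial in $y$, we have $\nabla_yu\cdot(Dh)\nabla_yu=\phi''u_r^2$. By \eqref{vir}, \eqref{nl} and \eqref{weights},
$$\frac{d\V}{dt}\le2K_y-4G-2B+2\int\omega u^4+C_0\e M_0.$$
The energy inequality and \eqref{coer}, with $m\theta=1$, give
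$$2K_y-4G\le4E_0-2K_x\le-2\eta K_x.$$
From \eqref{lady} and $M_0\le k^{-2}K_x$, we deduce
$$2\int\omega u^4+C_0\e M_0\le B+\e\left(M_0^2+2k^{-1}M_0+C_0k^{-2}\right)K_x.$$
Fix $\e$ so small that the coefficient of $K_x$ here is at most $\eta$. Then \eqref{diss} follows. From now on, constants may depend on $\e,\eta,L$ and $M_0$.

\medskip
{\bf step 2} The variance of $n$.

Let $n=\pa_x^{-1}u$ and $W=\int\phi\,n^2$. By \eqref{poinc},
\begin{equation}\label{Wb}
0\le W\le\frac{M_0}{2\e k^2}.
\end{equation}
Locally in time, $n$ is bounded in $H^1_0$, and $n_t$ is bounded in $H^{-1}$ by \eqref{eqn}. So $W$ is locally absolutely continuous. Since $\phi n$ has zero mean in $x$,
$$\frac{dW}{dt}=2\int\nabla u\cdot\nabla(\phi n)-2\int\phi\,nu^3.$$
The terms $\phi\,uu_x$ and $\phi\,\nabla_yu\cdot\nabla_yn=\frac12\phi\,\pa_x|\nabla_yn|^2$ integrate to zero. There remains
\begin{equation}\label{dW}
\frac{dW}{dt}=2\V-2\int\phi\,nu^3.
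\end{equation}

{\bf step 3} Sublinear bound on the source term.

We claim that
\begin{equation}\label{source}
\int\phi\,|n||u|^3\le C\,\D^{3/4}.
\end{equation}
Indeed, with $S$ as in \eqref{omega},
$$\int\phi\,|n||u|^3\le\frac1{2\e}\left(\int_\T S\,dx\right)\left(\int_\Omega\sup_x|n|\,\sup_x|u|\,dy\right).$$
The first integral on the right is at most $C(1+B^{1/2})$ by \eqref{sup}. Since $n(\cdot,y)$ vanishes somewhere on $\T$, we have $\sup_x|n|\le\sqrt L\,\|u(\cdot,y)\|_{L^2(\T)}$. By Cauchy--Schwarz and \eqref{sup}, the second integral is at most $\sqrt{LM_0}\,(M_0K_x)^{1/4}$.

The product is bounded by $C(1+B^{1/2})K_x^{1/4}$. This gives \eqref{source}, because $\D$ is bounded from below.

\medskip
{\bf step 4} Conclusion.

Assume for contradiction that $T=+\infty$. By \eqref{diss}, the continuous function $Y=-\V$ is strictly increasing and tends to $+\infty$. For every large integer $j$, there is therefore a unique time $t_j$ with $Y(t_j)=2^j$. Let $\tau_j=t_{j+1}-t_j$. By \eqref{diss} again,
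$$\int_{t_j}^{t_{j+1}}\D\,dt\le2^j.$$
We integrate \eqref{dW} over $[t_j,t_{j+1}]$ and use \eqref{Wb}, \eqref{source} and H\"older's inequality:
$$2^{j+1}\tau_j\le2\int_{t_j}^{t_{j+1}}Y\,dt\le W(t_j)+C\int_{t_j}^{t_{j+1}}\D^{3/4}\,dt\le C+C\,\tau_j^{1/4}\,2^{3j/4}.$$
Hence $\tau_j\le C(2^{-j}+2^{-j/3})$, and $t_j$ converges to a finite time. Since $Y(t_j)\to+\infty$, this contradicts the continuity of $Y$ on $[0,+\infty)$. Theorem \ref{th1} is proved. \qed

\appendix
\section{Proof of Proposition \ref{local}}\label{app}

{\bf step 1} Modulus of continuity.

Let $u$ be a finite energy solution with $\|u(t)\|_{H^1}\le K_1$ on some interval. Then $\tilde f(u)$ is bounded in $L^{(p+1)/p}\subset\HH^{-1}$. Since $\pa_x$ maps $\HH^{-1}$ to $\HH^{-2}$, we get $\|u_t\|_{\HH^{-2}}\le C(K_1)$. Interpolation between $\HH^{-2}$ and $\HH^1$ gives
$$\|u(t)-u(s)\|_{L^2}\le C(K_1)|t-s|^{1/3}.$$
As $p$ is energy subcritical, the Gagliardo--Nirenberg inequality then provides $\alpha=\alpha(p,d)>0$ such that
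\begin{equation}\label{holder}
\|u(t)-u(s)\|_{L^2\cap L^{p+1}}\le C(K_1)|t-s|^\alpha.
\end{equation}
A weakly continuous map is locally bounded, so this proves the continuity stated in (ii). Testing the equation against functions of $y$ alone shows that $\overline u$ is constant.

\medskip
{\bf step 2} A priori bound.

Suppose that the mass and the energy of $u(t)$ are at most $K$ at all times, and that $\|u(t_0)\|_{H^1}\le K$. Then
$$\|u(t)\|_{H^1}^2\le3K+\|u(t)\|_{L^{p+1}}^{p+1}.$$
As long as $\|u(t)-u(t_0)\|_{L^{p+1}}\le1$, we thus have $\|u(t)\|_{H^1}\le K_1(K)$. Choose $\tau=\tau(K)$ with $C(K_1)\tau^\alpha\le\frac12$. By \eqref{holder} and continuity, the bound $\|u(t)\|_{H^1}\le K_1$ holds at all times in $[t_0,t_0+\tau]$ at which $u$ is defined.

\medskip
{\bf step 3} Existence.

Let $\Pi_\ell=\mathbf 1_{[0,\ell]}(-\Delta)$. This projector commutes with $\pa_x$, preserves $\X$, and is a contraction in each $\HH^s$. Its range embeds in $H^2\subset L^\infty$. Hence
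$$\pa_tu_\ell+\pa_x\big(\Delta u_\ell+\Pi_\ell\tilde f(u_\ell)\big)=0,\qquad u_\ell(0)=\Pi_\ell u_0,$$
is an ordinary differential equation in $\Pi_\ell L^2$, with a vector field that is Lipschitz on bounded sets. It conserves mass and energy, so its solution is global.

Steps 1 and 2 apply to $u_\ell$, uniformly in $\ell$. We now use the compact embedding into $L^{p+1}$ and the Arzel\`a--Ascoli theorem. A subsequence converges in $C([0,\tau],L^{p+1})$, and weakly in $H^1$ at each time. The limit $u$ is weakly continuous and solves the equation. It satisfies the bounds in (i) and, by lower semicontinuity, the energy inequality.

If $\Omega$ is bounded, the convergence also holds in $L^2$, and the mass is conserved. If $\Omega=\R^2$, then $p=3$ and $\tilde f(u)\in L^\infty((0,\tau),L^2)$. Let $P_J$ be the projection on the frequencies in $x$ of modulus at most $J$. Then $\pa_tP_Ju\in L^\infty((0,\tau),H^{-1})$, and
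$$\|P_Ju(t)\|_{L^2}^2-\|P_Ju_0\|_{L^2}^2=2\int_0^t(P_Ju_x,\tilde f(u))\,ds.$$
As $J\to+\infty$, the right hand side tends to $2\int_0^t(u_x,\tilde f(u))\,ds=0$. This proves (i).

\medskip
{\bf step 4} Continuation.

Let $u$ be a finite energy solution on $[0,T)$, with $T<+\infty$ and $\liminf_{t\to T}\|\nabla u(t)\|_{L^2}<+\infty$. By step 2, $u$ is bounded in $H^1$ on $[0,T)$. By \eqref{holder}, it has a limit $u(T)$, strongly in $L^2\cap L^{p+1}$ and weakly in $H^1$. This limit has mass $M_0$ and energy at most $E_0$. Applying (i) to $u(T)$ extends $u$ beyond $T$. This proves the blow up alternative.

Finally, iterate this extension as long as it is possible. The result is either global, or unbounded in $H^1$ near a finite time. In both cases it is maximal. \qed

\end{document}
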